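\documentclass[pra]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Vortex lattice ground states of the Gross-Pitaevskii equation with spin-orbit coupling in shallow optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the ground states of the Gross-Pitaevskii equation with Rashba coupling $\lambda$ in a shallow square lattice of period 1, for weak repulsive interactions and large systems. For every $\lambda$ outside a discrete set, we prove that a ground state is locally either a single Bloch wave or an equal superposition of a time-reversed pair, and we obtain its vortex density in closed form. For miscible interactions the density is nonzero precisely when $\lambda>\pi$, and for immiscible interactions it is nonzero at every $\lambda$. The usual rule for selecting the ground state is reversed for $\pi<\lambda<2\pi/\sqrt3$: miscible interactions select the superposition, and immiscible interactions select the single wave.
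\end{abstract}
\maketitle

Spin-orbit coupling has been realized in Bose-Einstein condensates in one and two dimensions~\cite{lin,wu}. A uniform Rashba condensate forms a plane wave if the interspecies repulsion $\gamma$ is weaker than the intraspecies repulsion $g$, and a stripe if it is stronger~\cite{wang,wmz}. In tight-binding models of a square lattice, the ring of single-particle minima is replaced by four points on the diagonals, and weakly interacting states have been studied as superpositions of the four Bloch waves~\cite{cole,zhou,zhang}.

Sakaguchi and Li solved the continuum Gross-Pitaevskii (GP) equation numerically at lattice depth $\epsilon=5$~\cite{sl}. They found vortex lattices at large coupling for $\gamma<g$, and also at small coupling for $\gamma>g$, where they attributed the vortices to a perturbation of the nodal lines of the stripe. Li and Chen computed a phase diagram at the same depth~\cite{lc}. They found that the four band minima split into eight and then reach the zone boundary. For minima away from the zone corner, they reported that one minimum is occupied for $\gamma<g$ and an opposite pair for $\gamma>g$. In this paper, we derive the phase diagram and the vortex densities for a shallow lattice, with proofs and without an ansatz for the ground state. We also find an interval of couplings in which this selection rule fails.

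The model is the energy per unit area
\begin{equation}
{\cal E}=\langle\psi^\dagger H\psi\rangle+g\langle W(\psi)\rangle,\qquad
W=\tfrac12(|\psi_+|^4+|\psi_-|^4)+\delta|\psi_+|^2|\psi_-|^2,
\end{equation}
where $g>0$, $\delta=\gamma/g\ge0$, and
\begin{equation}
H=H_0+V,\qquad
H_0=\frac{\lambda^2-\nabla^2}{2}+\lambda\begin{pmatrix}0&\partial_x-i\partial_y\\-\partial_x-i\partial_y&0\end{pmatrix},\qquad
V=-\epsilon(\cos2\pi x+\cos2\pi y).
\end{equation}
Here $\lambda,\epsilon>0$, and $\langle\cdot\rangle$ is the average over a periodic box of integer side $L$. A ground state is a minimizer of ${\cal E}$ under $\langle|\psi|^2\rangle=1$. It solves the stationary GP equation of Ref.~\cite{sl}, with the chemical potential shifted by $\lambda^2/2$. The energy is invariant under
\begin{equation}
T\psi=i(-\psi_-^*,\psi_+^*),\qquad M\psi=\sigma_x\psi(-x,y),\qquad R\psi=e^{i\pi\sigma_z/4}\psi(-y,x).
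\end{equation}
Let $\Phi$ be a Bloch wave of mean density 1 at a global minimum of the lowest band. Up to a constant phase, we call $\Phi$ a \emph{single} state, and
\begin{equation}
\Psi=(e^{i\alpha}\Phi+e^{-i\alpha}T\Phi)/\sqrt2,\qquad \alpha\ \text{real},\label{pair}
\end{equation}
a \emph{paired} state. A zero of $\psi_\pm$ is called simple if its Jacobian does not vanish. It is then a vortex of vorticity $1$ or $-1$.

Our result is summarized in Table~\ref{tab}, where
\begin{equation}
\lambda_1=\pi\Big(\frac{\sqrt{73}-7}{2}\Big)^{1/2}\simeq0.879\pi,\qquad q=\sqrt{\lambda^2-\pi^2}.
\end{equation}
We exclude a set $\Lambda$ of transition points and resonances, which is specified below and is finite in every bounded interval. For fixed $\lambda\notin\Lambda$ and $\delta\neq1$, the following statements hold.

(A) Let $\epsilon$ be sufficiently small. For any integer $\ell$ and any $\eta>0$, there is $g_0>0$ with the following property for $g<g_0$ and $L\ge1/g$. On all but $\eta L^2$ of the $L^2$ squares of side $\ell$ centered at lattice sites, every ground state is within $\eta$, in the $C^1$ norm, of a state of the type listed in Table~\ref{tab}. That state may depend on the square.

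(B) Let $\eta>0$. Take $\epsilon$ sufficiently small, then $g$ sufficiently small, and $L\ge1/g$. For every ground state, one can discard at most $\eta L^2$ unit cells so that the remaining zeros of $\psi_+$ are simple and their number differs from $\rho L^2$ by at most $\eta L^2$. Where $\rho=0$, no zero remains. The same holds for $\psi_-$.

\begin{table}[h]
\caption{Ground states and the number $\rho$ of vortices per cell in each component, counting both signs. The number $v$ is given by Eq.~(\ref{uv}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
coupling & band minima & $\gamma<g$ & $\gamma>g$\\
\hline
$0<\lambda<\lambda_1$ & four, on the diagonals & single, $\rho=0$ & paired, $\rho=\sqrt2\lambda/\pi$\\
$\lambda_1<\lambda<\pi$ & eight & single, $\rho=0$ & paired, $\rho=2\sqrt v$\\
$\pi<\lambda<2\pi/\sqrt3$ & four, on the zone boundary & paired, $\rho=2q/\pi$ & single, $\rho=2$\\
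$\lambda>2\pi/\sqrt3$ & four, on the zone boundary & single, $\rho=2$ & paired, $\rho=2q/\pi$
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with the linear equation. For ${\bf k}=|{\bf k}|(\sin\varphi,\cos\varphi)$, the eigenvalues of the matrix $H_0({\bf k})$ are $(|{\bf k}|\mp\lambda)^2/2$. The lower one has the spinor $\chi(\varphi)=(e^{i\varphi/2},-e^{-i\varphi/2})/\sqrt2$ and vanishes on the ring $|{\bf k}|=\lambda$. For ${\bf k}$ on the ring and ${\bf p}={\bf k}+{\bf G}$ off the ring, inversion of the $2\times2$ matrix gives
\begin{equation}
H_0({\bf p})^{-1}\chi={\rm diag}(A_{\bf G},A_{\bf G}^*)\chi,\qquad
A_{\bf G}=\frac{2|{\bf p}+{\bf k}|^2+4i(G_xk_y-G_yk_x)}{(|{\bf p}|^2-\lambda^2)^2}.
\end{equation}
For the four vectors ${\bf G}$ contained in $V$, this is
\begin{equation}
A_{(\pm2\pi,0)}=\frac1{2\pi^2}\Big[1+\frac{k_y^2\pm i\pi k_y}{(\pi\pm k_x)^2}\Big],\qquad
A_{(0,\pm2\pi)}=\frac1{2\pi^2}\Big[1+\frac{k_x^2\mp i\pi k_x}{(\pi\pm k_y)^2}\Big].\label{AG}
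\end{equation}
We use analytic perturbation theory in the following form~\cite{kato}. An isolated group of eigenvalues of the Bloch Hamiltonian is the spectrum of a Hermitian matrix analytic in $({\bf k},\epsilon)$, and a simple eigenvalue has an analytic eigenfunction. By elliptic regularity, expansions of eigenfunctions hold together with their spatial derivatives. The lowest band is denoted by $E({\bf k})$.

Suppose that $\lambda<\pi$. A plane wave on the ring is a trial state of energy zero, and $|V|\le2\epsilon$, so the minima of $E$ approach the ring as $\epsilon\to0$. The ring lies inside the first Brillouin zone, and the lowest unperturbed level is simple near it. Moreover, $E$ is even in $\epsilon$, because a shift by $(1/2,1/2)$ reverses $V$. Hence
\begin{equation}
E=\tfrac12(|{\bf k}|-\lambda)^2-\tfrac14\epsilon^2S({\bf k})+O(\epsilon^4),\label{E2}
\end{equation}
where $S=\sum_{\bf G}{\rm Re}\,A_{\bf G}$ on the ring. Put $u=k_x^2/\pi^2$, $v=k_y^2/\pi^2$, $d=1-\lambda^2/\pi^2$ and $P=(1-u)(1-v)=d+uv$. On the ring,
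\begin{equation}
\pi^2S=2+\frac{v(1+u)}{(1-u)^2}+\frac{u(1+v)}{(1-v)^2}=\frac{d^2+7d+2}{P}-\frac{2d(1+d)^2}{P^2}.
\end{equation}
This is a concave quadratic in $1/P$, with its maximum at
\begin{equation}
P_*=\frac{4d(1+d)^2}{d^2+7d+2}>d.
\end{equation}
The variable $P=d+(1-d)^2\sin^2(2\varphi)/4$ ranges over $[d,(1+d)^2/4]$. The value $P_*$ is interior to this range exactly when $d^2-9d+2>0$, that is, when $\lambda>\lambda_1$. Therefore $S$ has four nondegenerate global maxima on the diagonals for $\lambda<\lambda_1$. For $\lambda_1<\lambda<\pi$ it has eight, which are the images of the point with
\begin{equation}
u+v=1-d,\qquad uv=\frac{d(3d^2+d+2)}{d^2+7d+2},\qquad u>v.\label{uv}
\end{equation}
Minimizing Eq.~(\ref{E2}) over $|{\bf k}|$ gives $-\epsilon^2[S+O(\epsilon^2)]/4$, with the error controlled in $C^2$ as a function of $\varphi$. Each maximum of $S$ thus gives one nondegenerate minimum of $E$ at distance $O(\epsilon^2)$, and these minima have equal energies by symmetry.

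For $\lambda<\lambda_1$, uniqueness keeps the minima on the diagonals, at $(\pm t,\pm t)$. We need to know that $t$ moves with $\epsilon$. To first order in $|{\bf k}|-\lambda$, we have $S=\sum_{\bf G}2|{\bf p}+\lambda\hat{\bf k}|^2/(|{\bf p}|^2-\lambda^2)^2$. At $t=\kappa\equiv\lambda/\sqrt2$ this gives
\[
\frac{dS}{dt}=\frac2{\pi^3}\sum_\pm\frac{\pi\kappa\pm(\pi^2/2-\kappa^2)}{(\pi\pm\kappa)^2}=\frac{12\kappa^3}{\pi^2(\pi^2-\kappa^2)^2},
\]
and therefore
\begin{equation}
t=\kappa+\frac{3\kappa^3\epsilon^2}{2\pi^2(\pi^2-\kappa^2)^2}+O(\epsilon^4).\label{shift}
\end{equation}

We can now specify $\Lambda$. It consists of $\lambda_1$, $\pi$, $2\pi/\sqrt3$, and the following resonant values.

(i) Values in $(\lambda_1,\pi)$ for which a sum of four of the eight points given by Eq.~(\ref{uv}), with repetition allowed, lies in $2\pi\mathbb Z^2\setminus\{0\}$. Such a resonance implies one of finitely many integer relations $n\sqrt u+n'\sqrt v=2m\neq0$. None of these holds identically, since $\sqrt u=\sqrt v$ is irrational at $\lambda_1$. As $u$ and $v$ are algebraic and analytic in $\lambda$ on this interval, there are finitely many such values.

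(ii) Values above $\pi$ for which $2q/\pi$ is an integer, or for which $(\pi,q)+2\pi\mathbb Z^2$ has more than two points on the ring. The latter means $q/\pi=n+m(m+1)/n$ with integers $n\ge1$ and $m\ge0$. In $(\pi,2\pi)$, the values (ii) are $\sqrt5\pi/2$, $\sqrt2\pi$ and $\sqrt{13}\pi/2$.

Next suppose that $\lambda>\pi$. At a given quasimomentum, let $\Pi$ project on the lower-branch waves whose wavevectors are within a small distance $r_0$ of the ring. On the complement $H_0\ge r_0^2/2$, so completing a square gives $H\ge\Pi V\Pi-C\epsilon^2$. The operator $\Pi V\Pi$ vanishes unless two of these waves differ by $(\pm2\pi,0)$ or $(0,\pm2\pi)$. Thus $E\ge-C\epsilon^2$ outside $O(r_0)$ neighborhoods of the four quasimomenta $(\pi,\pm q)$ and $(\pm q,\pi)$.

Near $(\pi,q)$ there are exactly two low levels, and $X=|{\bf k}|-\lambda$ and $Y=|{\bf k}-(2\pi,0)|-\lambda$ are local coordinates. Up to $O(\epsilon^2)$, the effective matrix has diagonal elements $X^2/2$ and $Y^2/2$ and off-diagonal elements $-\epsilon o({\bf k})/2$. Here $o$ is the overlap of the two spinors, which equals $q/\lambda$ at $X=Y=0$. With $(X,Y)=\sqrt\epsilon\,(X',Y')$,
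\begin{equation}
\frac E\epsilon=\frac{X'^2+Y'^2}{4}-\Big[\frac{(X'^2-Y'^2)^2}{16}+\frac{o^2}{4}\Big]^{1/2}+O(\epsilon).
\end{equation}
The right side exceeds $-q/(4\lambda)$ outside a fixed compact set of $(X',Y')$. On that set it converges in $C^2$ to the same expression with $o=q/\lambda$. The limit has the unique minimum $-q/(2\lambda)$ at the origin, and this minimum is nondegenerate. Hence $E$ has exactly four global minima, each nondegenerate and with a simple eigenvalue. By uniqueness and the mirror symmetry, they lie at $(\pi,\pm k_y)$ and $(\pm k_y,\pi)$.

Define $\beta\in(0,\pi/2)$ by $\sin\beta=\pi/\lambda$. On the line $k_x=\pi$, the lowest level lies in the sector $M=-1$, where it is simple even at $\epsilon=0$. Thus $k_y=q+O(\epsilon)$ and the eigenfunction are analytic in $\epsilon$, and
\begin{equation}
\Phi=e^{ik_yy}U,\qquad U=\big(\cos(\pi x+\beta/2),\,-\cos(\pi x-\beta/2)\big)+O(\epsilon).\label{edge}
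\end{equation}
The leading term is the equal-weight sum of the two ring waves with $\varphi=\pm\beta$.

We now include the interaction. Let $\Phi_1,\dots,\Phi_N$ be the Bloch waves at the minima ${\bf k}_1,\dots,{\bf k}_N$. Put $\Psi_c=\sum_jc_j\Phi_j$, and let $Q(c)$ be the mean of $W(\Psi_c)$ over the plane. Let $Q_*$ be the minimum of $Q$ on $|c|=1$, and ${\cal M}$ the set of minimizers. Such quartic forms are familiar from variational studies~\cite{wang,zhang}, and their critical points are the solutions of the coupled mode equations that Dohnal and Uecker used to construct nonlinear Bloch waves~\cite{du}. We show that ${\cal M}$ describes all ground states in the sense of (A), uniformly in $L$. In this argument $\epsilon$ is fixed, the band minimum is subtracted from $H$, and $o(1)$ refers to $g\to0$ with $L\ge1/g$.

For an upper bound, take $c\in{\cal M}$ and a real cutoff $h$ that falls from 1 to 0 in a layer of width $\sqrt L$ at the edge of the box. Since $H\Psi_c=0$, the linear energy of $h\Psi_c$ is $\langle|\nabla h|^2|\Psi_c|^2\rangle/2=O(L^{-3/2})=o(g)$. Every ground state therefore satisfies
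\begin{equation}
\langle\psi^\dagger H\psi\rangle\le Cg,\qquad \tfrac14\langle|\psi|^4\rangle\le\langle W\rangle\le Q_*+o(1),\label{upper}
\end{equation}
and its chemical potential is $\mu=O(g)$.

Expand $\psi$ in Bloch waves. For ${\bf p}$ in a small fixed disk, let $\hat a_j({\bf p})$ be the lowest-band coefficient at ${\bf k}_j+{\bf p}$, in an analytic gauge, and put $a_j({\bf r})=\sum_{\bf p}\hat a_j({\bf p})e^{i{\bf p}\cdot{\bf r}}$. The energy is at least $C^{-1}|{\bf p}|^2$ on these waves, and at least $C^{-1}$ on all the others. The periodic parts at ${\bf k}_j+{\bf p}$ and ${\bf k}_j$ differ by $O(|{\bf p}|)$ in the Sobolev norm $H^1$. Orthogonality of different quasimomenta then gives
\begin{equation}
\psi=\sum_ja_j\Phi_j+\psi_1,\qquad \sum_j\langle|\nabla a_j|^2\rangle+\langle|\psi_1|^2+|\nabla\psi_1|^2\rangle\le Cg.
\end{equation}
Let $\Omega_n$ be the square of side $\ell$ centered at site $n$, and let $c^n_j$ be the mean of $a_j$ on it. By the Poincar\'e inequality, the average over $n$ of $\|\psi-\Psi_{c^n}\|^2_{H^1(\Omega_n)}$ is at most $C_\ell g$. Call a site regular if this squared norm is at most $\sqrt g$. The irregular sites form a fraction $o(1)$. By Eq.~(\ref{upper}) and the Schwarz inequality, their squares carry a fraction $o(1)$ of the total norm.

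The means of $|\Psi_c|^2$ and $W(\Psi_c)$ over $\Omega_n$ differ from $|c|^2$ and $Q(c)$ by $O(|c|^2/\ell)$ and $O(|c|^4/\ell)$, uniformly in $n$, because the oscillating terms are geometric sums. At regular sites, $\psi-\Psi_{c^n}$ is $o(1)$ in $L^4(\Omega_n)$ by the Sobolev inequality. Using $W\ge0$ at the irregular sites and $Q(c)\ge|c|^4/4$ to absorb the errors, we obtain
\[
\frac1{L^2}\sum_{\rm reg}|c^n|^2=1+O(1/\ell)+o(1),\qquad
\frac1{L^2}\sum_{\rm reg}Q(c^n)\le Q_*+O(1/\ell)+o(1).
\]
It follows that
\begin{equation}
\frac1{L^2}\sum_{\rm reg}\Big\{\big[Q(c^n)-Q_*|c^n|^4\big]+Q_*(|c^n|^2-1)^2\Big\}\le O(1/\ell)+o(1).
\end{equation}
Both terms in the braces are nonnegative, and their sum is bounded away from zero outside any neighborhood of ${\cal M}$. Taking $\ell$ large and then $g$ small, we find that $c^n$ is arbitrarily close to ${\cal M}$ at all but an arbitrarily small fraction of sites.

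At these sites $\psi$ is bounded in $H^1(\Omega_n)$, and hence in $L^{12}(\Omega_n)$. The GP equation then shows that $H(\psi-\Psi_{c^n})=O(g)$ in $L^4(\Omega_n)$. The interior $W^{2,2}$ and $W^{2,4}$ estimates for the Laplacian make $\psi-\Psi_{c^n}$ small in $C^1$ on the concentric square of half the side. Since $\ell$ can be arbitrarily large, (A) is reduced to finding ${\cal M}$.

To find ${\cal M}$, we group the minima into time-reversed pairs and write $\Psi_c=\sum_j(c_j\Phi_j+c_j'T\Phi_j)$. We define
\[
m_j=|c_j|^2+|c_j'|^2,\qquad m_jz_j=|c_j|^2-|c_j'|^2,\qquad m_j\zeta_j=2c_jc_j',
\]
so that $\sum_jm_j=1$ and $z_j^2+|\zeta_j|^2=1$. Two different unordered pairs of minima have the same sum modulo $2\pi\mathbb Z^2$ only if both are time-reversed pairs. For $\lambda<\pi$, this holds because the minima lie on a circle and no four of them add to a nonzero reciprocal vector. The last fact follows from (i) for $\lambda>\lambda_1$, and from $t\ne\pi/2$, which Eq.~(\ref{shift}) ensures, for $\lambda<\lambda_1$. For $\lambda>\pi$, it holds because $4k_y\notin2\pi\mathbb Z$. Hence $Q$ contains only products of two squared moduli and the terms $c_ic_i'c_j^*c_j'^*$. With the symmetries, this gives exactly
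\begin{equation}
Q=\sum_jm_j^2K(z_j)+\sum_{i<j}m_im_jJ_{ij},\qquad K(z)=K_0+K_1z^2,\label{Q}
\end{equation}
where $J_{ij}$ is a polynomial in $z_i,z_j,\zeta_i,\zeta_j$ and their conjugates. All coefficients converge as $\epsilon\to0$. We write $K_*$ for the minimum of $K$ on $[-1,1]$.

The limits are calculated from ring waves $\Phi_j=\chi(\varphi_j)e^{i{\bf k}_j\cdot{\bf r}}$. Let $w_{\bf k}$ be the weights $|c_j|^2$ and $|c_j'|^2$ of the individual waves. Parseval's identity for $\psi_\pm^2$ and $\psi_+\psi_-$ gives the means
\begin{align}
4\langle|\psi_\pm|^4\rangle&=2-\sum_{\bf k}w_{\bf k}^2-\sum_jm_j^2|\zeta_j|^2+\Big|\sum_jm_j\zeta_je^{\pm i\varphi_j}\Big|^2,\nonumber\\
4\langle|\psi_+\psi_-|^2\rangle&=1-\sum_{\bf k}w_{\bf k}^2+\Big|\sum_{\bf k}w_{\bf k}\hat{\bf k}\Big|^2.\label{pars}
\end{align}
For $\lambda<\pi$, the limits are therefore
\begin{equation}
K=\frac{3+\delta+(\delta-1)z^2}{8},\qquad
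J_{ij}=\frac{2+\delta}{2}+\frac{\cos(\varphi_i-\varphi_j)}{2}\big(\delta z_iz_j+{\rm Re}\,\zeta_i\zeta_j^*\big).\label{KJ}
\end{equation}
If $\delta<1$, then $K_*=(1+\delta)/4$ and $J_{ij}-2K_*\ge[1-|\cos(\varphi_i-\varphi_j)|]/2>0$. Only one pair is then occupied at a minimizer.

If $\delta>1$, we write $W=|\psi|^4/2+(\delta-1)|\psi_+\psi_-|^2$ and use $\langle|\psi|^4\rangle\ge1$. Let $w$ be the largest weight. The second line of Eq.~(\ref{pars}) exceeds $1/2$ if $w<1/2$. If $w\ge1/2$, it is at least
\[
1-w^2-(1-w)^2+(2w-1)^2=\tfrac12+\tfrac12(2w-1)^2.
\]
It equals $1/2$ only for two opposite waves of equal weight. Thus $Q\ge(3+\delta)/8=K_*$, with equality only for one occupied pair, say $j=1$, with $z_1=0$. At $z_1=0$ we also have $J_{1j}-2K_*\ge(\delta-1)/4>0$.

For $\lambda>\pi$, there are two pairs, generated by $\Phi$ of Eq.~(\ref{edge}) and by $R\Phi$. In the limit, each splits into two pairs of ring waves with half the weight and the same $z$ and $\zeta$. Their angles are $\pm\beta$ and $\pi/2\pm\beta$. We substitute these in Eq.~(\ref{KJ}) and use $\cos2\beta=1-2s$, where $s=\pi^2/\lambda^2$. The four cosines connecting the two groups add to zero, and we find
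\begin{equation}
K=\frac{9+3\delta-4s+(\delta-1)(3-4s)z^2}{16},\qquad J_{12}=\frac{2+\delta}{2}.\label{KJ2}
\end{equation}
The difference $J_{12}/2-K(0)=(\delta-1+4s)/16$ is positive for $\delta\ge1$, and $J_{12}/2-K(1)=(1-\delta+2\delta s)/8$ is positive for $\delta\le1$. Hence $J_{12}>2K_*$, and again only one pair is occupied.

These conclusions persist for small $\epsilon>0$. By compactness, a minimizer is close to a limiting one. After relabeling, $m_1=1-\nu$ with $\nu$ small, and $J_{1j}-2K_*$ is bounded below by a positive constant. Equation~(\ref{Q}) gives
\[
0\ge Q-K_*\ge\sum_{i<j}m_im_j(J_{ij}-2K_*)\ge C^{-1}\nu-C\nu^2,
\]
so $\nu=0$. The minimizers are therefore exactly the single states ($z=\pm1$) if $K_1<0$, and exactly the paired states ($z=0$) if $K_1>0$. The sign of $K_1$ is that of $\delta-1$ for $\lambda<\pi$, and that of $(\delta-1)(3\lambda^2-4\pi^2)$ for $\lambda>\pi$. This proves (A).

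The reversal has a simple origin. Just above $\lambda=\pi$, the two waves in Eq.~(\ref{edge}) are nearly opposite. A single Bloch wave is then already a spin stripe, and adding its time reverse weakens the separation of the two components.

We next locate the vortices. Both $T\Phi$ and $R^2\Phi=i\sigma_z\Phi(-{\bf r})$ are eigenfunctions for the simple level at $-{\bf k}$, so they agree up to a phase. In particular, $\Phi_-({\bf r})\propto\Phi_+^*(-{\bf r})$. Since $T$ maps paired states to paired states, it suffices to treat the $+$ component at one minimum. We use the notation $b(k)=(\pi+k)^{-2}+(\pi-k)^{-2}$.

For $\lambda<\pi$, first-order perturbation theory gives
\begin{equation}
\Phi_+=\chi_+e^{i{\bf k}\cdot{\bf r}}f({\bf r}),\qquad f=1+\frac\epsilon2\sum_{\bf G}A_{\bf G}e^{i{\bf G}\cdot{\bf r}}+O(\epsilon^2).\label{f}
\end{equation}
The single state thus has no zeros.

For $\lambda>\pi$, put $\theta=\pi x+\beta/2$. The symmetry $\psi(x,y)\to\psi^*(x,-y)$ allows us to choose $U(x,-y)=U^*(x,y)$ in Eq.~(\ref{edge}), so the $y$-independent part of $U$ is real. At first order, $y$ dependence arises only from $\cos2\pi y$. Applying Eq.~(\ref{AG}) to the waves $(\pm\pi,q)$, we obtain
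\begin{equation}
U_+=\cos\theta+\epsilon U_1(x)+\frac{\epsilon}{4\pi^2}\sum_\pm e^{\pm2\pi iy}\Big[\cos\theta+\frac{\pi^2(\cos\theta\pm\sin\theta)}{(\pi\pm q)^2}\Big]+O(\epsilon^2),
\end{equation}
with $U_1$ real. The map $({\rm Re}\,U_+,\epsilon^{-1}{\rm Im}\,U_+)$ has a $C^1$ limit. Its first component is $\cos\theta$, and its second equals $b(q)\sin\theta\sin(2\pi y)/4$ where the first vanishes. The limit has two zeros per cell, both simple, at $\cos\theta=0$ and $y=0,1/2$. They persist by the implicit function theorem. The single state therefore has exactly one vortex and one antivortex per cell.

For the paired state at $\lambda>\pi$, Eqs.~(\ref{pair}) and (\ref{edge}) give
\begin{equation}
\Psi_+=\sqrt2e^{i\pi/4}\Big[\cos\frac\beta2\cos\pi x\cos\xi-i\sin\frac\beta2\sin\pi x\sin\xi\Big]+O(\epsilon),\qquad \xi=k_yy+\alpha-\frac\pi4,\label{rect}
\end{equation}
uniformly in $C^1$. The leading term vanishes where $\sin\pi x=\cos\xi=0$ and where $\cos\pi x=\sin\xi=0$. All these zeros are simple, and the two families have opposite vorticities. They persist for small $\epsilon$ and form two staggered rectangular lattices, each with cell area $\pi/k_y$. The density is $2k_y/\pi$, which tends to $2q/\pi$.

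For the paired state at $\lambda<\pi$, we make the nodal-line mechanism proposed in Ref.~\cite{sl} quantitative. With $\xi={\bf k}\cdot{\bf r}+{\rm const}$,
\[
\Psi_+\propto e^{i\xi}f({\bf r})+e^{-i\xi}f(-{\bf r})=2\sqrt{f({\bf r})f(-{\bf r})}\,\cosh(\epsilon D/2+i\Theta),
\]
where $D=\epsilon^{-1}\ln|f({\bf r})/f(-{\bf r})|$ and $\Theta=\xi+\frac12\arg[f({\bf r})/f(-{\bf r})]$. The zeros are the points with $D=0$ and $\Theta\in\pi/2+\pi\mathbb Z$. They are simple if $\nabla D$ and $\nabla\Theta$ are independent. The function $\Theta-\xi$ is periodic and $O(\epsilon)$ in $C^1$. Equations~(\ref{AG}) and (\ref{f}) give, also in $C^1$,
\begin{equation}
-2\pi D=B_1\sin2\pi x-B_2\sin2\pi y+O(\epsilon),\qquad B_1=k_yb(k_x),\quad B_2=k_xb(k_y).\label{D}
\end{equation}

Let $\lambda_1<\lambda<\pi$ and $k_x>k_y>0$. We claim that $k_yB_1>k_xB_2$. This is equivalent to $F(u)<F(v)$ for $F(u)=u(1-u)^2/(1+u)$, and
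\[
\frac{F(u)-F(v)}{u-v}=\frac{4}{2-2d+P_*}-(2+d).
\]
The right side is negative if $P_*>2d(1+d)/(2+d)$. This reduces to $d^2-d+2>0$, which proves the claim. In particular, $B_1>B_2$. The set $D=0$ therefore consists of two graphs over $y$, of period 1, in each unit interval of $x$. On the limiting graphs, $\cos2\pi x\ne0$ and $|\cos2\pi x|\ge|\cos2\pi y|$. Hence
\[
\nabla D\times\nabla\Theta\propto k_yB_1\cos2\pi x+k_xB_2\cos2\pi y+O(\epsilon)
\]
does not vanish there. Along each graph, $\Theta$ is strictly monotonic and advances by $k_y$ per period. All zeros are simple, and their density is $2k_y/\pi$, which tends to $2\sqrt v$.

Let $\lambda<\lambda_1$ and ${\bf k}=(t,t)$. Then $B_1=B_2$, and the leading term of $D$ is proportional to $\cos\pi(x+y)\sin\pi(x-y)$. The curves $\Theta\in\pi/2+\pi\mathbb Z$ are $O(\epsilon)$-close in $C^1$ to the lines $x+y=e_n\equiv e_0+n\pi/t$. Fix a small $\tau>0$. For small $\epsilon$, a curve with $|\cos\pi e_n|\ge\tau$ carries one simple zero near each point with $x-y\in\mathbb Z$, and no other zero. The vorticities alternate along it.

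The remaining lines are rare. By Eq.~(\ref{shift}), $t$ tends to $\kappa$ without being equal to it. Thus, for small $\epsilon$, the number $\pi/t$ is either irrational or a reduced fraction with denominator above $1/\tau$. In both cases, the fraction of lines with $|\cos\pi e_n|<\tau$ in any sufficiently long run is $O(\tau)$, uniformly in $e_0$. We discard the cells within distance 1 of these lines, which form a fraction $O(\tau)$. The density of the remaining zeros is $2t/\pi+O(\tau)$, and $2t/\pi$ tends to $\sqrt2\lambda/\pi$.

To obtain (B), we choose $\tau$, then $\epsilon$, and then a large $\ell$. At fixed $\epsilon$, the single and paired states form compact families that are invariant under lattice translations. In the retained cells, the sum of $|\Psi_+|$ and the modulus of its Jacobian is therefore bounded away from zero. A function sufficiently close in $C^1$ has one simple zero near each zero of the reference state and no others, apart from an $O(\ell)$ boundary correction per square. We tile the box with squares of side $\ell$, choosing the offset so that the fraction of squares exceptional in (A) is at most its average. We discard these squares and the $O(\ell L)$ leftover cells. Adding the counts in the other squares proves (B).

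The reversal is also visible in the cell spin of Ref.~\cite{sl}, which is the integral ${\bf s}(i,j)$ of $\psi^\dagger\boldsymbol\sigma\psi$ over $[i-1,i]\times[j-1,j]$. For $\lambda>\pi$, Eqs.~(\ref{pair}) and (\ref{edge}) give, up to $O(\epsilon)$,
\begin{equation}
{\bf s}_{\rm single}=\Big(-\frac q\lambda,0,0\Big),\qquad
{\bf s}_{\rm paired}=\frac{\sin q}{q}\Big(0,\,-\sin2\xi_j,\,\frac q\lambda\cos2\xi_j\Big),
\end{equation}
where $\xi_j$ is the phase in Eq.~(\ref{rect}) at $y=j-1/2$. For $\pi<\lambda<2\pi/\sqrt3$, the miscible condensate thus forms an elliptical spin spiral, and the immiscible condensate forms an in-plane ferromagnet. The assignment is the opposite for $\lambda>2\pi/\sqrt3$.

In summary, we have determined the local structure and the vortex density of all ground states of the Rashba GP equation in a shallow square lattice at weak interaction, for every coupling outside a discrete set. The vortex threshold for $\gamma<g$ is $\lambda=\pi$ in this limit, there is no threshold for $\gamma>g$, and the single and paired states exchange roles for $\pi<\lambda<2\pi/\sqrt3$. The splitting of the band minima at $0.879\pi$ and their arrival at the zone boundary at $\pi$ may be compared with the numerical values $0.907\pi$ and $0.915\pi$ at $\epsilon=5$~\cite{lc}. The proof gives no explicit bounds on how small $\epsilon$ and $g$ must be, and so makes no claim at that depth. It also does not describe the discarded cells, which could contain domain walls, or the couplings in $\Lambda$.

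\begin{thebibliography}{99}
\bibitem{lin} Y.-J. Lin, K. Jim\'enez-Garc\'{\i}a, and I. B. Spielman, Nature {\bf 471}, 83 (2011).
\bibitem{wu} Z. Wu {\it et al.}, Science {\bf 354}, 83 (2016).
\bibitem{wang} C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. {\bf 105}, 160403 (2010).
\bibitem{wmz} C. Wu, I. Mondragon-Shem, and X.-F. Zhou, Chin. Phys. Lett. {\bf 28}, 097102 (2011).
\bibitem{cole} W. S. Cole, S. Zhang, A. Paramekanti, and N. Trivedi, Phys. Rev. Lett. {\bf 109}, 085302 (2012).
\bibitem{zhou} X. Zhou, Y. Li, Z. Cai, and C. Wu, arXiv:1301.5403.
\bibitem{zhang} S. Zhang, W. S. Cole, A. Paramekanti, and N. Trivedi, arXiv:1411.2297.
\bibitem{sl} H. Sakaguchi and B. Li, Phys. Rev. A {\bf 87}, 015602 (2013); arXiv:1301.3565.
\bibitem{lc} B. Li and S. Chen, arXiv:1609.05489.
\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1976), Chaps.~II and VII.
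\bibitem{du} T. Dohnal and H. Uecker, arXiv:1409.4199.
\end{thebibliography}
\end{document}
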